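\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Koro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\del}{\operatorname{del}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\spre}{\underline{\mathrm{pre}}}
\newcommand{\md}[1]{#1\mbox{-}\mathrm{mod}}
\newcommand{\smd}[1]{#1\mbox{-}\underline{\mathrm{mod}}}
\newcommand{\cmd}[1]{#1\mbox{-}\overline{\mathrm{mod}}}
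\newcommand{\lra}{\longrightarrow}

\title{\bf Frobenius parts, Serre duality and invariants of stable equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Xi and Zhang that a stable equivalence between Artin algebras of positive $\nu$-dominant dimension induces a stable equivalence of their Frobenius parts. The stable category of the Frobenius part turns out to consist of the objects having both a left and a right Serre dual, and every stable equivalence preserves these. We also give direct proofs of their theorem on delooping levels and Igusa--Todorov dimensions, and of their applications to the Auslander--Reiten conjecture.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A stable equivalence between Artin algebras need not come from a functor between their module categories, and it is often hard to decide what it preserves. The best known question of this kind is the Auslander--Reiten conjecture \cite[Conjecture (5), p.~409]{ARS}.

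\smallskip
(ARC) The number of isomorphism classes of non-projective simple modules is invariant under stable equivalence.
\smallskip

Mart\'inez-Villa proved (ARC) for representation-finite algebras over algebraically closed fields \cite{MV85} and reduced the general case to self-injective algebras \cite{MV90}. For the reduction he showed that a stable equivalence passes to the Frobenius parts when the algebras have neither nodes nor semisimple direct summands. Xi and Zhang obtained the same conclusion for algebras of positive $\nu$-dominant dimension, where nodes are allowed \cite[Theorem 1.3]{XZ}. Our main purpose is to give a short proof of their theorem. It works under a weaker hypothesis.

\begin{Theo}\label{main}
Let $A$ and $B$ be Artin algebras over which all projective-injective modules are $\nu$-stably projective. This is the case if $A$ and $B$ have positive $\nu$-dominant dimension. Then every stable equivalence between $A$ and $B$ restricts to a stable equivalence between their Frobenius parts.
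\end{Theo}

The proof in \cite{XZ} transports minimal exact sequences along the equivalence, constructs bijections between exceptional nodes, projectives and injectives, and then follows each kind of summand of a syzygy separately. We need none of these steps. Instead we show that the stable category of the Frobenius part is the full subcategory of $\smd A$ given by
\[
\{\,M\mid D\underline{\Hom}_A(-,M)\ \text{and}\ D\underline{\Hom}_A(M,-)\ \text{are both representable}\,\}.
\]
This description mentions only the linear category $\smd A$, so the theorem follows at once. Its proof consists of the Auslander--Reiten formula and one elementary lemma.

That lemma goes back to Auslander and Reiten, who determined the projective-injective functors on the stable category (see \cite[Proposition II.1.2]{AR73} and the account in \cite[Section 2.3]{G+}); we prove it in full. The two representability conditions define the range and the domain of the generalized Serre functor of Chen \cite{Chen}. Our contribution is to impose both conditions together and to recognize the Frobenius part in the result.

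\medskip
The second invariance theorem of Xi and Zhang \cite[Theorem 1.1]{XZ} concerns homological data that are used to bound finitistic dimensions. We prove it in the following form.

\begin{Theo}\label{data}
Let $F:\smd A\to\smd B$ be a stable equivalence of Artin algebras.

$(1)$ If $F\Omega M\simeq\Omega FM$ in $\smd B$ for every $A$-module $M$, then $A$ and $B$ have equal delooping levels, equal $\phi$-dimensions and equal $\psi$-dimensions.

$(2)$ The hypothesis of $(1)$ holds if $A$ and $B$ have no nodes.
\end{Theo}

Part (2) is known \cite[Theorem 1.7]{MV90}, and we include a proof. For delooping levels, \cite{XZ} uses Mart\'inez-Villa's correspondence between simple modules, and needs a second argument, through equivalences of adjoint type, for stable equivalences of Morita type. We observe that only the simple modules $S$ with $\Hom_A(S,A)=0$ matter, and that these are easy to recognize in the stable category. One argument then covers both situations, and gives \cite[Theorem 1.2]{XZ} as well.

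\begin{Koro}\label{cor}
For finite-dimensional algebras over a field, the delooping level and the $\phi$- and $\psi$-dimensions are preserved by stable equivalences of Morita type and by almost $\nu$-stable derived equivalences. If $H$ is self-injective and $M\in\md H$, each of them takes the same value on $\End_H(H\oplus M)$, $\End_H(H\oplus\Omega M)$ and $\End_H(H\oplus D{\rm Tr}M)$.
\end{Koro}

Finally, we recover the applications in \cite[Theorem 1.4]{XZ} without eliminating nodes. Part (1) below is stated in the stronger form due to Li and Xi \cite[Theorem 1.1(2)]{LX}.

\begin{Theo}\label{arc}
Let $A$ and $B$ be stably equivalent finite-dimensional algebras over a field $k$. Then {\rm (ARC)} holds for $A$ and $B$ in each of the following cases.

$(1)$ $A$ is the centralizer of a matrix in $M_n(k)$.

$(2)$ $k$ is algebraically closed and the Frobenius part of $A$ is representation-finite.
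\end{Theo}

As in \cite{XZ}, this application ends with an appeal to the known cases of (ARC) for Nakayama algebras \cite{Rei} and for representation-finite algebras \cite{MV85}.

\medskip
The article is organized as follows. Section \ref{s2} collects definitions and textbook facts. Section \ref{s3} contains the whole proof of Theorem \ref{main}. Theorem \ref{data} and Corollary \ref{cor} are proved in Section \ref{s4}, independently of Section \ref{s3}, and Theorem \ref{arc} is proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}

In this section we set up notation and state the standard facts that will be used.

\subsection{Stable categories and the Auslander--Reiten formula}

Algebras are Artin algebras over a commutative Artin ring $k$, modules are finitely generated left modules, and $D$ is the usual duality. We write $P(M)$, $I(M)$ and $\Omega M$ for the projective cover, the injective envelope and the syzygy of $M$. The Nakayama functor is $\nu=D\Hom_A(-,A)$. A module is \emph{projective-free} (respectively, \emph{injective-free}) if it has no nonzero projective (respectively, injective) direct summand. Note that $\Omega M$ is injective-free, as it lies in $\rad P(M)$.

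Let $\smd A$ and $\cmd A$ be the quotients of $\md A$ by the maps factoring through projective and injective modules, respectively. We abbreviate
\[
(M,N):=\underline{\Hom}_A(M,N).
\]
A \emph{stable equivalence} is a $k$-linear equivalence $F:\smd A\to\smd B$. We always choose the module $FM$ to be projective-free.

We use the following facts from \cite[Chapter IV]{ARS}. The translation $\tau=D{\rm Tr}$ is an equivalence $\smd A\to\cmd A$, and its values are injective-free. If $M$ is projective-free with minimal projective presentation $P_1\to P_0\to M\to0$, then $I(\tau M)\simeq\nu P_1$. There is an isomorphism, natural in $M$, called the Auslander--Reiten formula:
\begin{equation}\label{AR}
D(M,-)\simeq\Ext^1_A(-,\tau M).
\end{equation}

Let $0\to L\to P\to N\to0$ be exact with $P$ projective. A map into $N$ factors through a projective module if and only if it lifts to $P$. So the long exact sequence yields an exact sequence of functors on $\smd A$:
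\begin{equation}\label{les}
0\lra(-,N)\lra\Ext^1_A(-,L)\lra\Ext^1_A(-,P).
\end{equation}

\subsection{Frobenius parts}

A projective module $P$ is \emph{$\nu$-stably projective} if $\nu^iP$ is projective for all $i\ge0$. The functor $\nu$ acts injectively on the finite set of isomorphism classes of indecomposable $\nu$-stably projective modules, and so permutes them. In particular, these modules are injective. If $X$ is their direct sum, then $\End_A(X)$ is the \emph{Frobenius part} of $A$ (see \cite{MV85,HX18}).

The algebra $A$ has \emph{positive $\nu$-dominant dimension} if $I(A)\in\add X$. In that case every indecomposable projective-injective module, being a summand of $I(A)$, is $\nu$-stably projective.

For any projective module $U$, let $\pre(U)$ be the category of modules whose minimal projective presentation has both terms in $\add U$. Multiply in $\End_A(U)$ so that $\Hom_A(U,M)$ is a left module. By \cite[Proposition II.2.5]{ARS}, $\Hom_A(U,-)$ is an equivalence $\pre(U)\to\md{\End_A(U)}$ taking $\add U$ onto the projective modules. If a map into $M\in\pre(U)$ factors through a projective module, it factors through $P(M)\in\add U$. Hence
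\begin{equation}\label{pre}
\smd{\End_A(U)}\simeq\spre(U),
\end{equation}
where $\spre(U)$ is the full subcategory of $\smd A$ formed by the projective-free modules in $\pre(U)$.

\subsection{Delooping levels and Igusa--Todorov dimensions}

The \emph{delooping level} $\del(M)$ of a module \cite{Gel} is the infimum of all $d\ge0$ such that $\Omega^dM$ is a direct summand in $\smd A$ of some $\Omega^{d+1}Y$. One defines $\del(A)$ as the maximum of $\del(S)$ over the simple modules $S$.

Let $K(A)$ be the free abelian group on the isomorphism classes of indecomposable objects of $\smd A$. It carries an endomorphism induced by $\Omega$. Let $\langle M\rangle$ be the subgroup generated by the indecomposable summands of $M$. Following \cite{IT}, $\phi(M)$ is the least $n$ such that $\Omega$ is injective on $\Omega^m\langle M\rangle$ for all $m\ge n$. Adding to $\phi(M)$ the largest finite projective dimension of a summand of $\Omega^{\phi(M)}M$ gives $\psi(M)$. The \emph{$\phi$-dimension} and the \emph{$\psi$-dimension} of $A$ are the suprema of these functions.

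\section{Frobenius parts under stable equivalences}\label{s3}

In this section we prove Theorem \ref{main}. We begin with the lemma of Auslander and Reiten.

\begin{Lem}\label{key}
Let $N$ be a projective-free and $L$ an injective-free $A$-module.

$(1)$ If there is an exact sequence $0\to L\to E\to N\to0$ with $E$ projective-injective, then $(-,N)\simeq\Ext^1_A(-,L)$.

$(2)$ If $(-,N)\simeq\Ext^1_A(-,L)$, then there is such a sequence with $E\simeq P(N)\simeq I(L)$.
\end{Lem}

\begin{proof}
(1) follows from \eqref{les}.

(2) By Yoneda's lemma, the isomorphism has the form $h\mapsto h^*\xi$ for an extension
\[
\xi:\quad 0\lra L\stackrel{f}{\lra}E\stackrel{g}{\lra}N\lra0 .
\]
Since $g^*\xi=0$, the map $g$ vanishes in $\smd A$. So it lifts to a map $v:E\to P(N)$, which is surjective because $P(N)\to N$ is a projective cover.

Every extension with first term $L$ is a pullback of $\xi$, and $f_*\xi=0$. Hence the pushout of $0\to L\to I(L)\to I(L)/L\to0$ along $f$ splits. This means that $f$ extends to a map $I(L)\to E$, which is injective because $L$ is essential in $I(L)$. We may therefore write
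\[
\Ker v\subseteq L\subseteq I(L)\subseteq E .
\]
As $v$ splits, $\Ker v$ is a direct summand of $E$, and hence of $I(L)$ and of $L$. It is thus an injective summand of $L$. So $\Ker v=0$ and $E\simeq P(N)$. Now a complement of $I(L)$ in $E$ is isomorphic to a projective summand of $N=E/L$. So it is zero, and $E=I(L)$.
\end{proof}

Each of the two terms of a projective presentation is now tested by one representability condition.

\begin{Prop}\label{serre}
Let $M$ be a projective-free $A$-module with minimal projective presentation $P_1\to P_0\to M\to0$.

$(1)$ The functor $D(-,M)$ on $\smd A$ is representable if and only if $P_0$ is injective.

$(2)$ The functor $D(M,-)$ on $\smd A$ is representable if and only if $\nu P_1$ is projective.
\end{Prop}

\begin{proof}
(1) By \eqref{AR}, the duals of the functors $(Y,-)$ are precisely the functors $\Ext^1_A(-,L)$ with $L$ injective-free. So $D(-,M)$ is representable if and only if $(-,M)\simeq\Ext^1_A(-,L)$ for some such $L$. By Lemma \ref{key}, this happens if and only if $P(M)=P_0$ is injective; in that case $L=\Omega M$ will do.

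(2) By \eqref{AR}, $D(M,-)$ is representable if and only if $\Ext^1_A(-,\tau M)\simeq(-,N)$ for some projective-free $N$. By Lemma \ref{key}, this happens if and only if $I(\tau M)=\nu P_1$ is projective. In that case $N=\nu P_1/\tau M$ will do, since a projective summand of it would split off from $\nu P_1$ and meet $\tau M$ trivially.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $X$ and $Y$ be the direct sums of the indecomposable $\nu$-stably projective modules over $A$ and $B$, respectively. For a projective $A$-module $P$, the hypothesis gives
\[
P\ \text{is injective}\iff P\in\add X\iff\nu P\ \text{is projective}.
\]
For the last implication from right to left, note that $\nu P$ is then projective-injective, hence $\nu$-stably projective, and so is $P$. By Proposition \ref{serre}, a projective-free module $M$ therefore lies in $\spre(X)$ if and only if $D(-,M)$ and $D(M,-)$ are both representable. The same description holds for $\spre(Y)$.

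A $k$-linear equivalence $F:\smd A\to\smd B$ preserves and reflects both conditions. So it restricts to an equivalence $\spre(X)\to\spre(Y)$. By \eqref{pre}, this is a stable equivalence between $\End_A(X)$ and $\End_B(Y)$. \hfill$\square$

\begin{Rem}
The hypothesis also holds whenever $\md A$ has a duality fixing the simple modules, whatever the dominant dimension of $A$. Indeed, if $P(S)$ is injective, then its dual $I(S)=\nu P(S)$ is projective.

Some hypothesis is necessary. Over a field $k$, the algebra $k[x]/(x^2)$ and the path algebra of $\bullet\to\bullet$ are stably equivalent. The former is its own Frobenius part, while the Frobenius part of the latter is zero.
\end{Rem}

\section{Homological data under stable equivalences}\label{s4}

From now on, $F:\smd A\to\smd B$ is an arbitrary stable equivalence, and
\[
F':=\tau F\tau^{-1}:\ \cmd A\lra\cmd B .
\]

\subsection{Syzygies and nodes}

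The two lemmas in this subsection are classical in substance (compare \cite[Chapter X, Section 1]{ARS} and \cite[Section 1]{MV90}). Both follow from the uniqueness of projective covers of functors. Recall that, over a Krull--Schmidt category, an epimorphism from a representable functor is a projective cover if and only if its kernel lies in the radical.

\begin{Lem}\label{omega}
For every $A$-module $M$ we have $F'\Omega M\simeq\Omega FM$.
\end{Lem}

\begin{proof}
Dualize \eqref{les} for the inclusion $\iota:\Omega M\to P(M)$. By \eqref{AR}, we obtain an exact sequence
\[
(\tau^{-1}P(M),-)\lra(\tau^{-1}\Omega M,-)\lra D(-,M)\lra0
\]
whose first map is induced by $\tau^{-1}\iota$. Since $\iota$ has image in $\rad P(M)$, it is a radical morphism, and so is $\tau^{-1}\iota$. Thus $(\tau^{-1}\Omega M,-)$ is the projective cover of $D(-,M)$. The same holds for $FM$ over $B$, and therefore $F\tau^{-1}\Omega M\simeq\tau^{-1}\Omega FM$. Now apply $\tau$ and use that $\Omega FM$ is injective-free.
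\end{proof}

Let $L$ be indecomposable and non-injective, with almost split sequence
\[
0\lra L\stackrel{f}{\lra}E\stackrel{g}{\lra}Z\lra0 .
\]
We say that $L$ has \emph{type $0$} if $E$ is projective, \emph{type $1$} if $L$ is projective but $E$ is not, and \emph{type $2$} if neither is projective. A \emph{node} is a non-projective simple module of type $0$.

\begin{Lem}\label{types}
$(1)$ $F'L$ has the same type as $L$. If this type is $2$, then $F'L\simeq FL$.

$(2)$ $L$ has type $0$ if and only if it is a node or a simple projective module.
\end{Lem}

\begin{proof}
(1) Put $S_Z=(-,Z)/\rad(-,Z)$. The sequence
\[
(-,L)\lra(-,E)\lra(-,Z)\lra S_Z\lra0
\]
is exact. At $(-,Z)$ this holds because $g$ is right almost split. At $(-,E)$, suppose that $gh$ factors through a projective module. Lifting along the surjection $g$, we can change $h$ by a map through that projective module so that $gh=0$, and then $h$ factors through $f$.

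The maps $f$ and $g$ are radical, so $(-,E)\to(-,Z)$ is a minimal projective presentation of $S_Z$. Since $L$ is indecomposable, the next term of the minimal resolution is $(-,L)$ if $f\ne0$ in $\smd A$, and is zero otherwise. As $f$ is irreducible, it factors through a projective module only if $L$ or $E$ is projective. Hence the types $0$, $1$ and $2$ correspond to $S_Z$ having projective dimension $0$, $1$ and at least $2$. In the last case the term of degree $2$ is $(-,L)$. The claim follows, because $F$ carries this resolution to the minimal resolution of $S_{FZ}$, and $\tau FZ=F'L$.

(2) Suppose that $E$ is projective. Then $g$ is a projective cover, so $L\subseteq\rad E$. A surjection from $L$ onto a simple module therefore cannot extend to $E$. As $f$ is left almost split, such a surjection is an isomorphism, and $L$ is simple.

Conversely, nodes have type $0$ by definition. If $L$ is simple projective, every radical morphism into $L$ is zero. Applying the equivalence $\tau^{-1}$ gives $\rad(-,Z)=0$. So $S_Z$ is projective and $L$ has type $0$.
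\end{proof}

\subsection{Invariance of the homological data}

We shall use the following observation.

\smallskip
$(*)$ \emph{A surjection from a projective-free module $M$ onto a module $N\neq0$ is nonzero in $\smd A$.}

\smallskip\noindent
Otherwise it would lift to a surjection $M\to P(N)$, which splits.

\medskip
\noindent{\bf Proof of Theorem \ref{data}.}
(1) The numbers $\phi(M)$, $\psi(M)$ and $\del(M)$ are defined in terms of direct sum decompositions in $\smd A$ and the action of $\Omega$ on isomorphism classes. This includes the projective dimensions occurring in $\psi$, since a module $Y$ has projective dimension at most $n$ exactly when $\Omega^nY$ vanishes in $\smd A$. So $F$ preserves all three numbers, and the $\phi$- and $\psi$-dimensions of $A$ and $B$ agree.

For the delooping levels, consider the full subcategory
\[
\mathscr T_A=\{M\in\md A\mid\Hom_A(M,A)=0\}.
\]
By Schanuel's lemma, every submodule of $A$ is isomorphic in $\smd A$ to a syzygy. A simple module outside $\mathscr T_A$ embeds in $A$, and so has delooping level $0$. Thus it suffices to show that $F$ matches the simple modules in $\mathscr T_A$ with those in $\mathscr T_B$.

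Modules in $\mathscr T_A$ are projective-free, and a projective-free module $M$ lies in $\mathscr T_A$ if and only if $(M,\Omega Y)=0$ for all $Y$. This condition is necessary because $\Omega Y$ embeds in a projective module. It is sufficient by $(*)$, applied to the image of a nonzero map $M\to A$. Moreover, no nonzero map starting in $\mathscr T_A$ factors through a projective module. So $\mathscr T_A$ is also a full subcategory of $\smd A$, and $F$ restricts to an equivalence $\mathscr T_A\to\mathscr T_B$.

Since $\mathscr T_A$ is closed under quotients, its epimorphisms are the surjective maps. Hence a nonzero $S\in\mathscr T_A$ is a simple module if and only if every epimorphism in $\mathscr T_A$ from $S$ to a nonzero object is an isomorphism. Equivalences preserve this property, and so $\del(A)=\del(B)$.

(2) Let $L$ be an indecomposable summand of $\Omega M$. If $L$ has type $2$, then $FL\simeq F'L$. Otherwise both $L$ and $F'L$ are projective, by Lemma \ref{types} and the absence of nodes, so that $FL$ and $F'L$ vanish in $\smd B$. By Lemma \ref{omega}, we get $F\Omega M\simeq F'\Omega M\simeq\Omega FM$ in $\smd B$. \hfill$\square$

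\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
A stable equivalence of Morita type is induced by an exact functor that preserves projective modules. So it commutes with $\Omega$, and Theorem \ref{data}(1) applies.

Hu and Xi showed that an almost $\nu$-stable derived equivalence induces a stable equivalence of Morita type \cite[Theorem 1.1(2)]{HX10}, and that $\End_H(H\oplus M)$ and $\End_H(H\oplus\Omega M)$ are related by an almost $\nu$-stable derived equivalence \cite[Corollary 3.14]{HX13}. To pass to $\tau M$, argue as in \cite{XZ}: we have $\tau M\simeq\Omega^2\nu M$ in $\smd H$, and $\nu$ is an auto-equivalence of $\md H$. \hfill$\square$

\section{Application to the Auslander--Reiten conjecture}\label{s5}

Let $s(A)$ be the number of isomorphism classes of non-projective simple $A$-modules. In this section we reduce the equality $s(A)=s(B)$ to corner algebras of the Frobenius parts. The idea of following simple modules along $\nu$-orbits is Mart\'inez-Villa's \cite[Section 2]{MV90}. We arrange it so that nodes may be present.

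\begin{Lem}\label{simple}
Let $T$ be a non-projective simple $A$-module, and put $P=P(T)$.

$(1)$ If $P$ is not injective, then $FT$ is simple and $P(FT)$ is not injective.

$(2)$ If $P$ is injective and $F'(\soc P)$ is simple, then $FT$ is simple, $P(FT)$ is injective, and $\soc P(FT)\simeq F'(\soc P)$.
\end{Lem}

\begin{proof}
(1) By Lemma \ref{types}, $P$ has type $1$, and so has $Q:=F'P$. Thus $Q$ is indecomposable and projective, and is neither injective nor simple.

The inclusion $j_P:\rad P\to P$ is right almost split in $\cmd A$, since it is radical and every non-surjective map into $P$ factors through it. It is also right minimal there. Otherwise its restriction to some nonzero summand $W$ of $\rad P$ would factor through an injective module; then $I(W)$ would embed in $P$, and $P$ would be injective. The same applies to $j_Q$. By the uniqueness of minimal right almost split maps, $F'(j_P)$ is isomorphic to $j_Q$.

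By \eqref{AR}, there is an isomorphism $\Ext^1_B(F-,F'L)\simeq\Ext^1_A(-,L)$, natural in $L$. It identifies the kernels of $\Ext^1_B(F-,j_Q)$ and $\Ext^1_A(-,j_P)$. By \eqref{les}, these are $(F-,\tp Q)$ and $(-,T)$. Hence $FT\simeq\tp Q$.

(2) Let $N$ be projective-free with $P(N)$ injective. Then $P(FN)$ is injective by Proposition \ref{serre}(1). So Lemmas \ref{key} and \ref{omega} give
\begin{equation}\label{rec}
P(FN)\simeq I(F'\Omega N),\qquad FN\simeq I(F'\Omega N)/F'\Omega N .
\end{equation}
Take $N=P/\soc P$. Then $Q:=I(F'(\soc P))$ is an indecomposable projective-injective module, and $F(P/\soc P)\simeq Q/\soc Q$. For every non-simple indecomposable projective-injective module $R$ one has $\tau(R/\soc R)\simeq\rad R$ \cite[Proposition V.5.5]{ARS}. Hence $F'(\rad P)\simeq\rad Q$. Taking $N=T$ in \eqref{rec} now gives $FT\simeq\tp Q$.
\end{proof}

Let $\mathscr N_A$ be the smallest set of isomorphism classes of non-projective simple modules which contains $T$ whenever one of the following holds:

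\smallskip
(a) $P(T)$ is not injective;

(b) $P(T)$ is injective and $\soc P(T)$ has type $0$;

(c) $P(T)$ is injective and $\soc P(T)$ has type $2$ and lies in $\mathscr N_A$.

\smallskip\noindent
Let $\mathscr C_A$ consist of the remaining non-projective simple modules, and put
\[
U_A=\bigoplus_{T\in\mathscr C_A}P(T),\qquad A^\circ=\End_A(U_A).
\]
If $T\in\mathscr C_A$, then $P(T)$ is injective and not simple. Its socle is a non-injective simple module. By Lemma \ref{types}(2) and rules (b) and (c), this socle has type $2$ and lies in $\mathscr C_A$. The map $T\mapsto\soc P(T)$ is injective, so it permutes $\mathscr C_A$. It follows that $\nu U_A\simeq U_A$ and that $\mathscr C_A$ contains no node. In particular, $U_A$ is $\nu$-stably projective.

\begin{Prop}\label{red}
If $A$ and $B$ are stably equivalent, then so are $A^\circ$ and $B^\circ$, and
\[
s(A)-s(A^\circ)=s(B)-s(B^\circ).
\]
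\end{Prop}

\begin{proof}
We show $F\mathscr N_A\subseteq\mathscr N_B$ by induction along the rules (a)--(c). Case (a) is Lemma \ref{simple}(1). In the other cases put $S=\soc P(T)$. In case (b), $F'S$ has type $0$, and so is simple. In case (c), $F'S\simeq FS$ has type $2$ and lies in $\mathscr N_B$ by induction. Either way, Lemma \ref{simple}(2) gives $FT\in\mathscr N_B$. By symmetry, $F$ is a bijection $\mathscr N_A\to\mathscr N_B$.

For $T\in\mathscr C_A$, the top and the socle of $P(T)$ both lie in $\mathscr C_A$. So the indecomposable projective $A^\circ$-module $\Hom_A(U_A,P(T))$ has length at least $2$. Hence $s(A^\circ)=|\mathscr C_A|$ and $s(A)-s(A^\circ)=|\mathscr N_A|$. This proves the equality.

By $(*)$, a projective-free module $M$ satisfies $P(M)\in\add U_A$ if and only if $(M,T)=0$ for all $T\in\mathscr N_A$. So $F$ preserves this property. Now let $M\in\spre(U_A)$, and let $L$ be an indecomposable summand of $\Omega M$. Then $L$ is not injective and $P(L)\in\add U_A$. It follows that $L$ is neither projective nor a node, and so has type $2$. Thus $\Omega M$ is projective-free, and $\Omega FM\simeq F\Omega M$ as modules by Lemmas \ref{omega} and \ref{types}. Therefore $P(FM)$ and $P(\Omega FM)$ lie in $\add U_B$, that is, $FM\in\spre(U_B)$. By symmetry and \eqref{pre}, $A^\circ$ and $B^\circ$ are stably equivalent.
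\end{proof}

\noindent{\bf Proof of Theorem \ref{arc}.}
By Proposition \ref{red}, it is enough to prove $s(A^\circ)=s(B^\circ)$.

(1) Let $A$ be the centralizer of $c$, and put $H=k[c]$. Then $H$ is a product of local algebras of the form $k[x]/(p^m)$ with $p$ irreducible. The faithful $H$-module $k^n$ is a generator-cogenerator, and $A\simeq\End_H(k^n)$; the order of composition is immaterial, since $c$ is similar to its transpose. The projective-injective $A$-modules are then those in $\add\Hom_H(k^n,H)$. So $A^\circ$ is Morita equivalent to a product of some of the factors of $H$, and is a Nakayama algebra. Reiten proved that (ARC) holds when one of the two algebras is a Nakayama algebra \cite[Theorem 1.3]{Rei}. Hence $s(A^\circ)=s(B^\circ)$.

(2) Let $\End_A(X)$ be the Frobenius part of $A$. Since $\pre(U_A)\subseteq\pre(X)$, the algebra $A^\circ$ is representation-finite, and then so is the stably equivalent algebra $B^\circ$. Mart\'inez-Villa proved (ARC) for representation-finite algebras over an algebraically closed field \cite[Theorem 3.4]{MV85}. Hence $s(A^\circ)=s(B^\circ)$. \hfill$\square$

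\end{document}
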